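# Transitive Lie groups of biholomorphisms of complex surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the transitive effective actions by biholomorphisms of arbitrary Lie groups, real or complex, connected or not, on complex surfaces.

## 1. Introduction

A *homogeneous surface* $(X,G)$ is a connected complex surface $X$ together with a real Lie group $G$, with countably many components, acting smoothly, transitively and effectively by biholomorphisms. An isomorphism is a biholomorphism equivariant for an isomorphism of Lie groups. This paper determines all homogeneous surfaces; see Table 2 in Section 6.

Lie [Lie] found the local holomorphic actions of complex Lie algebras on surfaces. Mostow [Mo] and Komrakov, Churyumov and Doubrov [KCD] treated the global problem for real surfaces. The complex surfaces that admit a transitive group were found by Tits [Ti], Huckleberry and Livorni [HL], and Oeljeklaus and Richthofer [OR]. Winkelmann [Wi] did the same in dimension three. As Isaev and Kruzhilin [IK] point out, these lists do not determine the actions.

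The closest earlier work is McKay's classification [McK] of the actions of *connected complex* Lie groups; see also Gorbatsevich [Go] for simply connected surfaces. For real groups we know only of special cases. These include four-dimensional solvable groups acting on themselves (Snow [Sn], Ovando [Ov]), proper actions of groups of dimension at least five ([IK] and its references), and classical simple groups (Huckleberry and Isaev [HI]). We remove both of McKay's hypotheses on the group.

A *model* is a homogeneous surface $(\tilde X,\tilde G)$ with $\tilde X$ simply connected and $\tilde G$ connected. Write $Z$ and $N$ for the centralizer and normalizer of $\tilde G$ among all biholomorphisms of $\tilde X$.

**Theorem 1.1.**

1. *Table 2 lists every model exactly once up to isomorphism, with its groups $Z$ and $N$.*
2. *The homogeneous surfaces are the pairs $(\tilde X/\Gamma,\Lambda/\Gamma)$. Here $(\tilde X,\tilde G)$ is a model, $\Gamma\subset Z$ is a discrete subgroup, and $\Lambda\subset N$ is a subgroup that normalizes $\Gamma$ and contains $\tilde G\Gamma$ with countable index. The group $\Lambda/\Gamma$ is connected exactly when $\Lambda=\tilde G\Gamma$.*
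3. *Two such surfaces are isomorphic exactly when they have the same model and their pairs $(\Gamma,\Lambda)$ are conjugate under $N$.*

The groups $\Gamma$ are listed in Sections 4.3 and 5.4. We do not list the groups $\Lambda$ individually: for the translation group of $\mathbb C^2$, every countable subgroup of $\mathrm{GL}_2(\mathbb C)$ gives one.

The only classification of actions that we assume is Lie's. The main step is to write each solvable action as the pullback, through a constant coefficient differential operator, of a member of one of twelve elementary families. For the obstacles to a similar list in dimension three, see Doubrov [Do].

## 2. Quotients and disconnected groups

We view the Lie algebra $\mathfrak g$ of $G$ as a real Lie algebra of holomorphic vector fields, and put $\mathfrak l=\mathfrak g+i\mathfrak g$. This sum need not be direct. A finite dimensional Lie algebra of complete vector fields generates a connected Lie group acting effectively [Pa].

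*Proof of parts 2 and 3 of Theorem 1.1.* Write a model as $\tilde X=\tilde G/H$. The diffeomorphisms commuting with $\tilde G$ form the group $N_{\tilde G}(H)/H$, which acts freely and properly. The holomorphic ones form the closed subgroup $Z$. So a subgroup of $Z$ is the deck group of a covering exactly when it is discrete.

Given $\Gamma$ and $\Lambda$, the group $\Lambda/\Gamma$ acts effectively on $\tilde X/\Gamma$. It acts by Lie group automorphisms on its normal subgroup $\tilde G/(\tilde G\cap\Gamma)$. Declaring this subgroup open makes $\Lambda/\Gamma$ a Lie group.

Conversely, take a homogeneous surface $(X,G)$. The identity component of $G$ is transitive, because $X$ is connected and $G$ has countably many components. The fields of $\mathfrak g$ lift to the universal cover $\tilde X$, where they generate a model. The deck group $\Gamma$ fixes the lifted fields, so it lies in $Z$. The lifts of the elements of $G$ form the group $\Lambda$.

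An isomorphism of homogeneous surfaces lifts to an isomorphism of models that matches the pairs $(\Gamma,\Lambda)$, and any such isomorphism of models descends. ∎

It remains to prove part 1.

## 3. Lie's list and developing maps

Put $p=\partial_z$, $q=\partial_w$ and $\sigma(z,w)=(w,z)$. Let $\mathbb H$ be the upper half plane and $\Sigma_n$ the space of holomorphic sections of $\mathcal O(n)\to\mathbb P^1$. Let $\mathfrak b$ be the Lie algebra of the vector fields

$$\xi=(az+b)p+(cw+f(z))q,\qquad a,b,c\in\mathbb C,\quad f\text{ entire}.$$

These fields are complete on $\mathbb C^2$.

**Theorem 3.1** (Lie; see [Ol, p. 472] or [Sc, §2]). *A finite dimensional transitive complex Lie algebra of holomorphic vector fields on a surface is locally equivalent to one of the following. The algebras in items 1–7 are pairwise inequivalent.*

1. $\mathfrak{sl}_3$ *on* $\mathbb P^2$.
2. $\mathfrak{sl}_2\ltimes\mathbb C^2$ *or* $\mathfrak{gl}_2\ltimes\mathbb C^2$ *on* $\mathbb C^2$.
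3. $\mathfrak{sl}_2$ *or* $\mathfrak{gl}_2$ *on* $\mathbb C^2\setminus0$.
4. $\mathfrak{sl}_2\ltimes\Sigma_n$ *or* $\mathfrak{gl}_2\ltimes\Sigma_n$ *on the total space of* $\mathcal O(n)$, $n\ge1$.
5. $\mathfrak{sl}_2$ *on the complement of the diagonal in* $\mathbb P^1\times\mathbb P^1$.
6. $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ *on* $\mathbb P^1\times\mathbb P^1$.
7. $\mathfrak{sl}_2\oplus\mathbb C$ *or* $\mathfrak{sl}_2\oplus\mathfrak{aff}(\mathbb C)$ *on* $\mathbb P^1\times\mathbb C$.
8. *A subalgebra of $\mathfrak b$ on $\mathbb C^2$ containing $p$ and a nonzero field $fq$.*

Each of these surfaces is simply connected. Each algebra consists of complete fields and spans every tangent space.

The next two lemmas are the standard developing map construction; compare [HI].

**Lemma 3.2.** *Let $\mathfrak l,\mathfrak l'$ be finite dimensional complex Lie algebras of holomorphic vector fields on connected surfaces $X,X'$, spanning every tangent space. Suppose that $X$ is simply connected and the fields of $\mathfrak l'$ are complete. Then any germ of a biholomorphism carrying $\mathfrak l$ to $\mathfrak l'$ extends to a local biholomorphism $X\to X'$.*

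*Proof.* Let $\theta\colon\mathfrak l\to\mathfrak l'$ be the induced isomorphism, and consider all germs $F$ with $F_*\xi=\theta\xi$ for every $\xi\in\mathfrak l$. Such a germ intertwines flows, so it is determined by its source and target. It continues along any flow line of $\xi$ as $e^{t\theta\xi}\circ F\circ e^{-t\xi}$. Every point $x$ has a neighborhood parameterized by $e^{t_1\xi_1}\cdots e^{t_4\xi_4}x$, and each such germ at a point of this neighborhood extends over it. So these germs form a covering space of $X$. ∎

A *realization* is a finite dimensional real Lie algebra $\mathfrak g$ of holomorphic vector fields on a simply connected surface $\hat X$, together with an open orbit $\Omega$. We require that $\mathfrak l$ consist of complete fields and span every tangent space of $\hat X$. Lifting $\mathfrak g$ to the universal cover of $\Omega$ gives a model.

**Lemma 3.3.** *Every model comes from a realization with $(\hat X,\mathfrak l)$ in Lie's list. The isomorphisms between the models of two realizations are the lifts of the biholomorphisms $\hat X\to\hat X'$ that carry $\mathfrak g$ to $\mathfrak g'$ and $\Omega$ to $\Omega'$.*

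*Proof.* Theorem 3.1 and Lemma 3.2 give a local biholomorphism $\tilde X\to\hat X$ intertwining the flows of $\mathfrak g$. Being equivariant, it is a covering of an open orbit. An isomorphism of models gives a germ carrying $\mathfrak l$ to $\mathfrak l'$. This germ and its inverse extend by Lemma 3.2, and the isomorphism is a lift of the extension by analytic continuation. ∎

In particular, $N$ consists of the lifts of the biholomorphisms of $\hat X$ that preserve $\Omega$ and normalize $\mathfrak g$. The group $Z$ consists of the lifts of those that preserve $\Omega$ and centralize $\mathfrak l$.

**Lemma 3.4.** *Suppose that a real subalgebra of $\mathfrak{aff}(\mathbb C)$ has an open orbit $Y\subset\mathbb C$ and no common zero. Either it contains all translations and $Y=\mathbb C$, or in some affine coordinate it is $\mathfrak{aff}(\mathbb R)=\mathbb Rp+\mathbb Rzp$ and $Y=\mathbb H$.*

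*Proof.* A subalgebra containing no nonzero translation is abelian, and so has a common zero. If its translations form a real line, rotate that line to $\mathbb Rp$. The algebra is then $\mathbb Rp+\mathbb R(z+b)p$. Translate $b$ to $0$, and replace $z$ by $-z$ if necessary. ∎

## 4. N1–N14: nonsolvable groups

### 4.1. Definition

Let $\mathfrak s$ be one of $\mathfrak{sl}_2(\mathbb C)$, $\mathfrak{su}_2$, $\mathfrak{sl}_2(\mathbb R)$. Let $Y_{\mathfrak s}$ be its open orbit $\mathbb P^1$, $\mathbb P^1$, $\mathbb H$ respectively. Let $\mathfrak z\subset\mathbb C$ be a real subspace, acting by scalings on a vector space or on the fibers of $\mathcal O(n)$.

The module $\Sigma_n$ has an $\mathfrak s$-invariant real form exactly when $\mathfrak s=\mathfrak{sl}_2(\mathbb R)$, or $\mathfrak s=\mathfrak{su}_2$ and $n$ is even. By Schur's lemma this form is unique up to a scalar. Fix one and call it $\Sigma_n^{\mathbb R}$; for $\mathfrak{sl}_2(\mathbb R)$ take the real polynomials. This explains the notation in rows N1–N14 of Table 2.

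### 4.2. Equivalent actions

In items 1 and 6 of Lie's list, the full biholomorphism groups are $\mathrm{PGL}_3(\mathbb C)$ and $\mathrm{PGL}_2(\mathbb C)^2\rtimes\langle\sigma\rangle$.

**Lemma 4.1.** *In items 2, 3, 4, 5 and 7, a biholomorphism normalizing $\mathfrak l$ is the product of an element of the connected group of $\mathfrak l$ and a map commuting with $\mathfrak{sl}_2$. The latter is a scaling in items 2–4, is $1$ or $\sigma$ in item 5, and is an affine map of the second factor in item 7.*

*Proof.* Levi factors are conjugate and all automorphisms of $\mathfrak{sl}_2$ are inner, which gives the first statement. In items 2, 3 and 5, the open orbit of $\mathrm{SL}_2$ has as stabilizer $H$ a maximal unipotent subgroup or a maximal torus. Accordingly $N(H)/H$ is $\mathbb C^\times$ or has order two.

In item 4 the map permutes the fibers, which are the orbits of the nilradical. It induces the identity on $\mathbb P^1$ and preserves the zero section, which is the only compact orbit of $\mathrm{SL}_2$. So it scales the fibers by a holomorphic function on $\mathbb P^1$, that is, by a constant. In item 7 it preserves both rulings. ∎

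**Proposition 4.2.** *Rows N1–N14 list each model with nonsolvable group once, with its groups $Z$ and $N$.*

*Proof.* The map $\mathfrak g\otimes\mathbb C\to\mathfrak l$ is onto. So $\mathfrak g$ is solvable exactly when $\mathfrak l$ is, and a Levi decomposition $\mathfrak g=\mathfrak s_0\ltimes\operatorname{rad}\mathfrak g$ spans one of $\mathfrak l$. Conjugate so that $\mathfrak s_0$ spans the standard Levi factor.

The intersection $\mathfrak s_0\cap i\mathfrak s_0$ is an ideal of that factor, modulo which $\mathfrak s_0$ is a real form. Up to conjugacy, therefore:

- in item 1, $\mathfrak s_0$ is $\mathfrak{sl}_3(\mathbb C)$, $\mathfrak{su}_3$, $\mathfrak{su}_{2,1}$ or $\mathfrak{sl}_3(\mathbb R)$;
- in item 6, it is a sum $\mathfrak s_1\oplus\mathfrak s_2$ or the algebra of pairs $(\xi,\bar\xi)$;
- in the other items, it is one of the algebras $\mathfrak s$.

*Items 1, 5 and 6.* Here $\mathfrak g=\mathfrak s_0$, and the open orbits are those of N1–N3 and N10–N12. In item 5, $\dim\mathfrak g\ge4$ forces $\mathfrak g=\mathfrak l$.

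*Items 2 and 4.* Let $V$ be $\mathbb C^2$ or $\Sigma_n$. The radical is an $\mathfrak s$-submodule of $\mathbb C\oplus V$. So it splits as $\mathfrak z\oplus U$, where $U\subset V$ spans $V$ over $\mathbb C$. Since $V$ is irreducible, either $U=V$ or $U$ is a real form. The first case gives N4 and N8.

In the second case, scale $U$ to the standard real form. Invariance of $U$ forces $\mathfrak z\subset\mathbb R$. On $\mathbb C^2$ the open orbit is $\mathbb C^2\setminus\mathbb R^2$, giving N5. On $\mathcal O(n)$, the values of the sections in $\Sigma_n^{\mathbb R}$ fill each fiber over $Y_{\mathfrak s}$, because they form a nonzero real subspace invariant under rotation of the fiber. This gives N9.

*Item 3.* Here $\mathfrak g=\mathfrak s\oplus\mathfrak z$. The algebras $\mathfrak{su}_2$ and $\mathfrak{sl}_2(\mathbb R)$ are transitive on the nonzero level sets of $|z|^2+|w|^2$ and $\operatorname{Im}(z\bar w)$ respectively. For them an open orbit exists exactly when $\mathfrak z\not\subset i\mathbb R$. We get N6 and N7.

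*Item 7.* Here $\mathfrak g=\mathfrak s\oplus\operatorname{rad}\mathfrak g$, and Lemma 3.4 gives N13 and N14.

Where $\mathfrak{sl}_2(\mathbb R)$ gives open orbits over both half planes, $z\mapsto-z$ identifies them. There are no further identifications, apart from exchanging the factors in N12. Indeed, by Lemma 4.1 and the remark before it, the maps normalizing $\mathfrak l$ preserve the type of $\mathfrak s_0$, the subspace $\mathfrak z$ and the dimension of the radical. The two domains in N2 are not projectively equivalent.

The domains in N5 and N7 have fundamental group $\mathbb Z$. The others are simply connected, being $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$, $\mathbb C^2\setminus0$, contractible, or bundles over $S^2$ with contractible fibers. For N3, send a nonreal point to the oriented real line in whose upper half it lies.

A map centralizing $\mathfrak l$ is trivial in items 1 and 6. In the other items it is one of the maps of Lemma 4.1 that commutes with the radical. This gives $Z$.

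Finally, modulo $\tilde G$, an element of $N$ normalizes $\mathfrak s_0$. In the adjoint group of the Levi factor, the normalizer of $\mathfrak s_0$ is the connected group of $\mathfrak s_0$, except that each factor $\mathfrak{sl}_2(\mathbb R)$ contributes $\mathrm{PGL}_2(\mathbb R)$. Combine these normalizers with the maps of Lemma 4.1, or with $\sigma$ in item 6, and keep the maps that preserve $\operatorname{rad}\mathfrak g$ and $\Omega$. This gives $N$. ∎

### 4.3. Quotient spaces

In these rows $Z$ is cyclic, $\mathbb C$ or $\mathbb C^\times$. The discrete subgroups of $\mathbb C$ are $0$, infinite cyclic groups and lattices. Those of $\mathbb C^\times$ are $\langle\zeta\rangle$ and $\langle\zeta,\lambda\rangle$, with $\zeta$ a root of unity and $0<|\lambda|<1$. The group $N$ preserves every subgroup of $Z$, except in N13, where it rescales $Z=\mathbb C$.

**Remark 4.3.** The quotients of N6 with $\zeta\ne1$ are homogeneous under $\mathrm{SL}_2(\mathbb C)$. They should be added to the table in the June 2014 version of [McK], which lists only the quotients by $\langle\lambda\rangle$.

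## 5. S1–S7: solvable groups

### 5.1. Definition

Regard $a,b,c$ as linear functions on $\mathfrak b$. To each $\xi\in\mathfrak b$ attach the operator $T=(az+b)\partial_z-c$. Then

$$[\xi_1,\xi_2]=(a_2b_1-a_1b_2)\,p+(T_1f_2-T_2f_1)\,q.\tag{1}$$

Let $B$ be the group of maps

$$\phi(z,w)=(\nu z+\beta,\ \mu e^{\alpha z}w+v(z)),\qquad \mu\nu\ne0,\quad v\text{ entire}.$$

If $\alpha=\beta=0$, then $\phi$ acts on $\mathfrak b$ by

$$(a,b,c,f)\longmapsto\bigl(a,\ \nu b,\ c,\ (\mu f+Tv)(z/\nu)\bigr).\tag{2}$$

When also $\mu=\nu=1$, call $\phi$ the *shear* by $v$. If $\alpha\neq0$, then $\phi_*\xi$ lies in $\mathfrak b$ only when $a=0$, and $(b,c)$ becomes $(\nu b,c+\alpha b)$.

Following [McK], we encode constant coefficient equations by divisors. For a divisor $D=\sum n_\lambda[\lambda]$ on $\mathbb C$ with all $n_\lambda\ge0$ and degree $k\ge0$, put $\partial_D=\prod(\partial_z-\lambda)^{n_\lambda}$. This operator maps the entire functions onto themselves. Its kernels $V_D$ are exactly the finite dimensional complex spaces of entire functions closed under differentiation.

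The normalizer $\mathfrak b_D$ of $V_Dq$ in $\mathfrak b$ is all of $\mathfrak b$ if $D=k[0]$. Otherwise it is the subalgebra $a=0$, since $z\partial_z$ raises the degree of $z^je^{\lambda z}$ when $\lambda\ne0$. On $\mathfrak b_D$ we have $\partial_DT=(T+ka)\partial_D$. Hence, by (1),

$$\rho_D(\xi)=(az+b)p+\bigl((c-ka)w+\partial_Df\bigr)q$$

is a surjective Lie algebra morphism $\mathfrak b_D\to\mathfrak b_D$ with kernel $V_Dq$. For a real subalgebra $\mathfrak r\subset\mathfrak b_D$, define

$$\mathfrak g_D(\mathfrak r)=\rho_D^{-1}(\mathfrak r).$$

The field $\xi$ moves a graph $w=y(z)$ at the rate $f-Ty$, and $\rho_D(\xi)$ is the induced motion of the graph of $\partial_Dy$. Maps $\phi\in B$ reduce in the same way. Let $\phi D$ be the image of $D$ under $\lambda\mapsto(\lambda+\alpha)/\nu$, and let $D^\alpha$ be the translate of $D$ by $\alpha$. If $\phi$ carries the graph of $y$ to the graph of $y_1$, then

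$$\bar\phi(z,w)=\bigl(\nu z+\beta,\ \nu^{-k}(\mu e^{\alpha z}w+\partial_{D^\alpha}v)\bigr)$$

carries the graph of $\partial_Dy$ to the graph of $\partial_{\phi D}y_1$. Consequently

$$\phi_*\mathfrak g_D(\mathfrak r)=\mathfrak g_{\phi D}(\bar\phi_*\mathfrak r)\tag{3}$$

whenever the left side lies in $\mathfrak b$. Every element of $B$ is of the form $\bar\phi$.

Table 1 lists the algebras $\mathfrak r$ that we need. In it:

- $b$ ranges over $\mathbb C$, and $a$ ranges over a real subspace $\mathfrak a\subset\mathbb C$;
- $\mathfrak h$ is a real subspace of $\mathbb Czp+\mathbb Cwq$;
- $P_r$ is the space of real polynomials of degree less than $r$, where $r\ge0$;
- $\mathfrak n=\{bp+(i\bar bz+t)q: b\in\mathbb C,\ t\in\mathbb R\}$ is the Heisenberg algebra;
- $\ell$ is a nonzero real linear function on $\mathfrak a$, complex valued in R3 and real valued in R4. We fix one $\ell$ in each class modulo complex (R3) or real (R4) scalars.

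**Table 1. Reduced algebras.** The last column lists the conditions on $\mu,\nu\in\mathbb C^\times$ in the group $K$ defined below.

| | $\mathfrak r$ | $K$ |
|---|---|---|
| R1 | $\mathbb Cp+\mathfrak h$ | none |
| R2 | $\mathbb Cp+\mathbb Rq+\mathfrak h$, with $c$ real on $\mathfrak h$ | $\mu\in\mathbb R$ |
| R3 | $\mathbb Cp+\{azp+\ell(a)q\}$ | $\mu=1$ |
| R4 | $\mathbb Cp+\mathbb Rq+\{azp+i\ell(a)q\}$ | $\mu=1$ |
| R5 | $\{(az+b)p+(\bar aw+\bar b)q\}$ | $\mu=\bar\nu$ |
| R6 | $\mathfrak n+\{azp+(a+\bar a)wq\}$ | $\mu=\nu\bar\nu$ |
| R7 | $\mathfrak n+\mathbb R(izp\pm iq)$ | $\mu=\nu\bar\nu=1$ |
| R8 | $\{bp+(\operatorname{Re}b)wq\}$ | $\nu=1$ |
| R9 | $\{bp+(\operatorname{Re}b)wq\}+\mathbb Rq$ | $\nu=1$, $\mu\in\mathbb R$ |
| R10 | $\mathbb Rp+P_rq+\mathfrak h$, with $a$ real and not identically $0$ on $\mathfrak h$, and $c$ real if $r\ge1$ | $\nu>0$; $\mu\in\mathbb R$ if $r\ge1$ |
| R11 | $\mathbb Rp+P_rq+\mathbb R(zp+iq)$ | $\nu>0$, $\mu=1$ |
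| R12 | $\mathbb Rp+P_rq+\mathbb R(zp+(rw+z^r)q)$, with $r\ge1$ | $\nu>0$, $\mu=\nu^r$ |

These are Lie algebras by (1). The *base* $Y$ is $\mathbb C$ in R1–R9 and $\mathbb H$ in R10–R12.

The group $K$ consists of the maps $(\nu z,\mu w+v)$ with $\mu,\nu$ as in the table and with

- $v\in\mathbb C$, if $c\equiv0$ on $\mathfrak r$;
- $v\in\mathbb Rz^r$, if $Y=\mathbb H$, $r\ge1$ and $c\equiv ra$ on $\mathfrak r$;
- $v=0$, in all other cases.

For the single algebra $\mathfrak r=\mathbb Cp+\mathbb Cwq$, we also adjoin the maps $(z,e^{\alpha z}w)$ to $K$. Put

$$K_D=\{\phi\in B:\ \bar\phi\in K,\ \phi D=D\}.$$

### 5.2. Normal forms

**Proposition 5.1.** *Any realization on $\mathbb C^2$ with $\mathfrak g\subset\mathfrak b$ is carried by an element of $B$ to some $\mathfrak g_D(\mathfrak r)$, with $\mathfrak r$ in Table 1 and $\Omega$ lying over its base.*

*Proof. Step 1: the coefficients $a,b,c$.* Normalize the action on the $z$-line by Lemma 3.4, so that $\Omega$ lies over $Y=\mathbb C$ or $Y=\mathbb H$. Let $\mathfrak q$ be the image of $\mathfrak g$ under $(a,b,c)$.

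If $a\not\equiv0$, then by (1) $\mathfrak q$ contains $(0,b,0)$ for all complex $b$ when $Y=\mathbb C$, and for all real $b$ when $Y=\mathbb H$.

If $a\equiv0$, then $Y=\mathbb C$, and $\mathfrak q$ is a real subspace of the $(b,c)$-plane projecting onto the $b$-line. Either it contains a complex line $c=\lambda b$, or it is a graph $c=\lambda b+\kappa\bar b$ with $\kappa\ne0$. By choosing $\alpha$ and $\nu$, we move the line to $c=0$, or the graph to $c=\operatorname{Re}b$. Call the last case *twisted*.

*Step 2: reduction.* In every case $\mathfrak g$ has an element with $a=0$ and $b=1$. So the complex space $\{f:\mathbb Cfq\subset\mathfrak g\}$ is closed under differentiation, and equals some $V_D$. Since $V_Dq$ is an ideal of $\mathfrak g$, we have $\mathfrak g=\mathfrak g_D(\mathfrak r)$ with $\mathfrak r=\rho_D\mathfrak g$. The space

$$W=\{f:fq\in\mathfrak r\}$$

satisfies $W\cap iW=0$. The conclusions of Step 1 hold for $\mathfrak r$ as well. By (3), we may normalize $\mathfrak r$ using the maps (2).

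If $Y=\mathbb C$, then $W$ is stable under all $b\partial_z$, or under all $b\partial_z-\operatorname{Re}b$. In both cases it is stable under $\partial_z$ and $i\partial_z$. Derivatives of its elements therefore lie in $W\cap iW=0$. After scaling $w$, we have $W=0$ or $W=\mathbb R$.

If $Y=\mathbb H$, the complex span of $W$ is stable under $\partial_z$ and $z\partial_z$. So it consists of all polynomials of degree less than some $r$. Suppose $r\ge1$. Repeated differentiation puts a nonzero constant in $W$, which we scale to $1$. As $T1=-c$, the function $c$ is real on $\mathfrak r$. Hence $W$ is stable under $z\partial_z$, and is a sum of real lines of monomials. Differentiating these monomials shows that $W=P_r$.

*Step 3: the twisted case.* Modulo $Wq$, the algebra is spanned by $ip+f_1q$ and $p+(w+f_2)q$. A shear makes $f_1=0$. Then (1) gives $if_2'\in W$, so $f_2=itz+s$ with $t\in W$ and $s\in\mathbb C$. The shear by $itz+s+it$ removes $f_2$ and changes $f_1$ by $-t\in W$. We obtain R8 or R9.

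*Step 4: the ideal $\mathfrak u$.* In the untwisted cases, let $\mathfrak u\subset\mathfrak r$ be the ideal $a=c=0$. If $Y=\mathbb H$, a shear gives $\mathfrak u=\mathbb Rp+P_rq$.

If $Y=\mathbb C$, then $\mathfrak u=\{bp+(bg_0+\bar bg)q\}+Wq$ for some entire functions $g_0$ and $g$. A shear removes $g_0$, and then (1) gives $ig'\in W$. If $W=0$, then $g$ is constant, and we scale it to $0$ or $1$. If $W=\mathbb R$, then $g=itz+s$ with $t$ real. Since $\bar bs\equiv-b\bar s$ modulo $\mathbb R$, another shear removes $s$. Scale $t$ to $0$ or $1$. Thus

$$(W,g)=(0,0),\quad(\mathbb R,0),\quad(0,1)\quad\text{or}\quad(\mathbb R,iz).$$

We will use the following observation. Put $\epsilon=1$ if $W=0$, and $\epsilon=z$ if $W=\mathbb R$. For an entire function $F$ and a constant $\kappa$,

$$bF+\bar b\kappa\epsilon\in W\ \text{ for all }b\in\mathbb C\quad\Longrightarrow\quad F=0,\ \kappa=0.\tag{4}$$

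This is clear if $W=0$. If $W=\mathbb R$, differentiating gives $F'=0$ and $\kappa=0$, and then $\mathbb CF\subset\mathbb R$.

*Step 5: the rest of $\mathfrak r$.* Modulo $\mathfrak u$, the elements of $\mathfrak r$ have the form $\eta=azp+(cw+f)q$. Here $azp+cwq$ ranges over a real subspace $\mathfrak h$, and $f$ modulo $W$ is a real linear function on $\mathfrak h$.

If $Y=\mathbb C$, the condition $[\eta,\mathfrak u]\subset\mathfrak u$ says that $cW\subset W$ and

$$\bar b\bigl(azg'+(\bar a-c)g\bigr)-bf'\in W\quad\text{for all }b.$$

By (4), $f$ is constant. Moreover $c=\bar a$ if $g=1$, and $c=a+\bar a$ if $g=iz$. Put $M=\mathbb C/W$.

If $Y=\mathbb H$, the bracket with $p$ gives $f'\in W$. Put $M=\{v:v'\in W\}/W$. For $r=0$ this is $\mathbb C$. For $r\ge1$ it has the real basis $i,\ z^r$.

In every case $f$ takes values in $M$, and shears by elements of $M$ preserve $\mathfrak u$. The operator $T=az\partial_z-c$ acts on $M$ as multiplication by $-c$, except when $Y=\mathbb H$ and $r\ge1$. In that case it has eigenvalues $-c$ and $ra-c$ on $i$ and $z^r$. By (1), $T_1f_2=T_2f_1$ in $M$ for any two elements $\eta_1,\eta_2$.

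Suppose that some $T_1$ is invertible. A shear makes $f_1=0$, and then every $f$ vanishes. When every $f$ vanishes, we have R1, R2, R5, R6 or R10.

Suppose instead that no $T$ is invertible, and that $f$ cannot be removed by a shear.

If $Y=\mathbb C$, then $c\equiv0$. The pairs $(W,g)=(0,0)$ and $(\mathbb R,0)$ give R3 and R4, after scaling $w$. The pair $(0,1)$ would force $\mathfrak h=0$, so it does not occur. The pair $(\mathbb R,iz)$ forces $\mathfrak h=\mathbb R\,izp$, and a map $(\nu z,|\nu|^2w)$ gives R7.

If $Y=\mathbb H$, then $\mathfrak h$ is the line $c=0$ or the line $c=ra$, since a real vector space is not a union of two proper subspaces. A shear moves $f$ into $\ker T$. Scaling $w$ gives R11 or R12. ∎

Put $\chi=2\operatorname{Im}w-|z|^2$.

**Lemma 5.2.** *Every model with solvable group occurs in rows S1–S7 of Table 2, and each entry of these rows is a realization.*

*Proof.* Apply Lemma 3.3 and Proposition 5.1. If $k\ge1$, then $V_Dq$ is transitive on each line $z=\text{constant}$, so $\Omega=Y\times\mathbb C$. This is row S1, except for the entries omitted there. Those have $D=[0]$ and $\mathfrak r$ in R1, so that $\mathfrak g=\mathfrak k\ltimes\mathbb C^2$ with $\mathfrak k$ a real space of diagonal matrices. If $c\equiv0$ and $a\not\equiv0$ on $\mathfrak k$, then $\sigma$ carries $\mathfrak g$ into row S1. The remaining ones form row S2.

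Now let $k=0$, so that $\mathfrak g=\mathfrak r$.

- In R1, R8, and R10 with $r=0$, the algebra $\mathfrak l$ is tangent to $w=0$. These are not realizations.
- R9, and R11 and R12 with $r\le1$, have dimension less than four.
- In R2–R4, $\sigma$ carries $\mathfrak g$ to a subalgebra of $\mathfrak b$ containing $\mathbb Cq$. Normalizing again gives $k\ge1$.
- In R10–R12 with $r\ge2$, the values of $P_r$ at any point of $\mathbb H$ fill $\mathbb C$. This gives S3.
- The orbits of $\mathfrak n$ are the level sets of $\chi$. The extra field in R7 differentiates $\chi$ to $\pm2$, giving S4. The extra fields in R6 differentiate $\chi$ to $(a+\bar a)\chi$, giving S5.
- In R5, dimension at least four forces $\mathfrak a=\mathbb C$. The group consists of the maps $(\nu z+\beta,\bar\nu w+\bar\beta)$, giving S6.
- In R10 with $r=1$, dimension at least four forces $\mathfrak g=\mathfrak{aff}(\mathbb R)\oplus\mathfrak{aff}(\mathbb R)$. The map $w\mapsto-w$ identifies its two open orbits over $\mathbb H$, giving S7.

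In each surviving case $\mathfrak l$ contains $p$ and a nonzero field $fq$. So $\{f:fq\in\mathfrak l\}=V_E$ for some divisor $E\ne0$, and $\mathfrak l$ spans every tangent space of $\mathbb C^2$. ∎

We keep the notation $E$ for this divisor.

### 5.3. Equivalent actions

**Lemma 5.3.** *Suppose that $\psi\in B$ carries an algebra $\mathfrak r$ of Table 1 to another, $\mathfrak r_1$, and carries base to base. Then $\mathfrak r=\mathfrak r_1$, and $\psi$ lies in $K$ modulo the connected group of $\mathfrak r$. Every element of $K$ normalizes $\mathfrak r$.*

*Proof.* The last statement follows from (2), together with the formula for $\alpha\neq0$. We use the notation of Proposition 5.1, with subscript $1$ for $\mathfrak r_1$. The two bases agree, and composing with flows of $\mathfrak r$ gives $\beta=0$. If $Y=\mathbb H$, then $\nu>0$.

If $a\not\equiv0$, then $\alpha=0$. If $a\equiv0$, then $\psi$ acts complex linearly on the $(b,c)$-plane, so both algebras are twisted or neither is. In the twisted case, $\operatorname{Re}(\nu b)=\operatorname{Re}b+\alpha b$ forces $\nu=1$ and $\alpha=0$. In the untwisted case, $\alpha\ne0$ puts two complex lines into $\mathfrak q_1$. Then $\mathfrak r=\mathfrak r_1=\mathbb Cp+\mathbb Cwq$, and an element of $K$ removes $\alpha$.

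So we may use (2). It shows that $W=W_1$, and that $\mu$ is real if $W\ne0$.

In the twisted case, (2) gives $iv'\in W$ and $v'-v\in W$. Hence $v\in W$, and we are done.

In the untwisted cases, $\psi$ carries $\mathfrak u$ to $\mathfrak u_1$. For $Y=\mathbb H$ this says that $v'\in W$. For $Y=\mathbb C$ it says that

$$bv'+\bar b\bigl(\mu g(z)-\bar\nu g_1(\nu z)\bigr)\in W\quad\text{for all }b.$$

By (4), $v$ is constant and $g=g_1$. Moreover $\mu=\bar\nu$ if $g=1$, and $\mu=|\nu|^2$ if $g=iz$.

Thus $v$ defines an element of $M$. By (2), $\mathfrak h=\mathfrak h_1$ and $f_1(\nu z)=\mu f(z)+Tv$ in $M$. In every untwisted row of Table 1 we have $Tf=0$, and $M=\ker T\oplus\operatorname{im}T$. Therefore

$$Tv=0,\qquad f_1(\nu z)=\mu f(z).$$

The first equation, imposed for all elements of $\mathfrak h$, is the condition on $v$ in the definition of $K$, modulo $W$. The second shows that the two rows agree, along with the function $\ell$ or the sign in R7. It also gives $\mu=1$ in R3, R4, R7 and R11, and $\mu=\nu^r$ in R12. ∎

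**Lemma 5.4.** *Let $\phi$ be a biholomorphism of $\mathbb C^2$ carrying one realization in S1–S7 to another. Then one of the following holds:*

1. *$\phi\in B$;*
2. *both realizations lie in S2;*
3. *both are S6 or both are S7, and $\phi\sigma\in B$.*

*Proof.* Suppose that $\phi$ preserves the foliation $dz=0$. Automorphisms of $\mathbb C$ are affine, so $\phi=(\nu z+\beta,u(z)w+v(z))$. The condition $\phi_*p\in\mathfrak b$ makes $u'/u$ constant. Hence $\phi\in B$.

Otherwise, both complex algebras have two invariant foliations, which are everywhere transverse by transitivity. So their isotropy algebras act diagonalizably on the tangent plane. If $\deg E\ge2$, then $V_E$ contains a function $f$ with $f(0)=0\ne f'(0)$, and $fq$ has nonzero nilpotent linear part. Hence $\deg E=1$ for both algebras.

This excludes S4 and S5. So $\Omega$ is one of $\mathbb H\times\mathbb C$, $\mathbb H\times\mathbb H$, $\{w\ne\bar z\}$ and $\mathbb C^2$, no two of which are biholomorphic.

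On $\mathbb H\times\mathbb C$, every biholomorphism preserves $dz=0$ by Liouville's theorem, so this case does not arise.

The next two domains occur only in S7 and S6. There $\mathfrak l=\mathfrak{aff}(\mathbb C)\oplus\mathfrak{aff}(\mathbb C)$ has exactly two invariant foliations, and $\sigma$ preserves the realization while exchanging them. So $\phi\sigma\in B$.

Finally let $\Omega=\mathbb C^2$. The condition $\deg E=1$ forces $k=1$, with $\mathfrak r$ in R1, R3 or R8. In R3, the field $a(zp+wq)+\ell(a)zq$ with $\ell(a)\neq0$ is not diagonalizable, so R3 is excluded. In the other cases belonging to S1, we have $[\mathfrak l,\mathfrak l]=V_Eq$, which determines the foliation. In S2, $[\mathfrak l,\mathfrak l]$ has dimension $0$ or $2$. So both realizations lie in S2. ∎

**Proposition 5.5.** *Rows S1–S7 list each model with solvable group once, with its group $N$.*

*Proof.* Suppose that $\phi\in B$ carries one entry $\mathfrak g_D(\mathfrak r)$ to another, $\mathfrak g_{D_1}(\mathfrak r_1)$. It carries $V_Dq$, the largest complex space of fields $fq$ in the first algebra, to $V_{D_1}q$. So $D_1=\phi D$. By (3) and Lemma 5.3, $\mathfrak r=\mathfrak r_1$, and $\bar\phi\in K$ modulo the connected group of $\mathfrak r$. That group lifts to the connected group of $\mathfrak g_D(\mathfrak r)$.

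Hence the only identifications are the changes of $D$ produced by $K$, which are those stated above Table 2. The normalizer of $\mathfrak g_D(\mathfrak r)$ among the elements of $B$ preserving the base is generated by its connected group and $K_D$.

In S5, $K$ preserves the sign of $\chi$, so the two orbits are inequivalent. In S6 and S7, the elements of $K$ that preserve $\Omega$ already lie in the connected group, and Lemma 5.4 adds $\sigma$.

In S2, the translations form $\mathfrak l$ or $[\mathfrak l,\mathfrak l]$, so every isomorphism is affine. Its linear part conjugates one algebra $\mathfrak k$ to the other. That linear part is arbitrary if $\mathfrak k$ consists of scalars, and is diagonal or antidiagonal otherwise. ∎

### 5.4. Quotient spaces

We use McKay's group of *quasiperiods* [McK]. If $E$ has a multiple point, put $Q_E=0$. Otherwise let $Q_E$ consist of the numbers $\varpi$ for which $\gamma_\varpi=e^{\lambda\varpi}$ is the same for all points $\lambda$ of $E$. So $Q_E=\mathbb C$ if $\deg E=1$, and $Q_E$ is cyclic otherwise.

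The divisor $E$ matters only when $a\equiv0$. In that case $E=D$ for R1 and R8, $E=D+[0]$ for R2, R5 and R9, and $E=D+2[0]$ for R6.

**Lemma 5.6.** *In S1–S7, the biholomorphisms of $\mathbb C^2$ centralizing $\mathfrak l$ are the maps*

$$(\varpi,s)\colon(z,w)\longmapsto(z+\varpi,\ \gamma_\varpi w+s),\qquad\varpi\in Q_E,\quad s\in\mathbb C,$$

*subject to $\varpi=0$ if $a\not\equiv0$ on $\mathfrak g$, and $s=0$ if $c\not\equiv0$ on $\mathfrak g$.*

*Proof.* Such a map preserves a nonzero field $fq$ and the field $p$, so it lies in $B$. Commuting with $p$ makes it $(z+\varpi,\gamma w+s)$ with $\gamma$ and $s$ constant. It commutes with $\xi\in\mathfrak b$ exactly when

$$a\varpi=0,\qquad\gamma f(z)=f(z+\varpi)+cs.$$

For the fields of $V_Eq$, this says that $\varpi\in Q_E$ and $\gamma=\gamma_\varpi$. If $a\not\equiv0$, then $\varpi=0$, and the remaining condition is $cs=0$. If $a\equiv0$, then $\mathfrak l$ is spanned by $p$ and $V_Eq$, together with $wq$ when $c\not\equiv0$. Again the remaining condition is $cs=0$. ∎

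These maps preserve $\Omega$. Every domain in S1–S7 is simply connected except that of S6, which has fundamental group $\mathbb Z$. This determines $Z$ and completes the proof of Theorem 1.1. ∎

We finish by listing the groups $\Gamma$. If $Z$ is cyclic or a vector group, they are the subgroups generated by real linearly independent elements. Otherwise $Z=Q_E\ltimes\mathbb C$, where $Q_E\cong\mathbb Z$ or $E=[\lambda]$ with $\lambda\ne0$. The next lemma, which covers these cases, follows the method of [McK].

**Lemma 5.7.** *The discrete subgroups of these groups $Q_E\ltimes\mathbb C$ are:*

1. *a discrete group $\Delta$ of translations $(0,s)$;*
2. *the group generated by such a $\Delta$ and one element $(\varpi,s)$ with $\varpi\neq0$ and $\gamma_\varpi\Delta=\Delta$;*
3. *when $E=[\lambda]$, a conjugate of a lattice in the subgroup $s=0$.*

*Proof.* These groups are discrete. Conversely, let $\Gamma$ be discrete, and put $\Delta=\Gamma\cap\{\varpi=0\}$. Conjugation by $(\varpi,s)\in\Gamma$ gives $\gamma_\varpi\Delta=\Delta$.

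If the image of $\Gamma$ in $Q_E$ is cyclic, we are in case 1 or 2. The image is cyclic if $Q_E$ is cyclic, or if every $\gamma_\varpi$ equals $1$. It is also cyclic if $\Delta\ne0$, because then $\gamma_\varpi^{12}=1$ throughout $\Gamma$.

In the remaining case, $\Gamma$ is abelian and has an element with $\gamma_\varpi\ne1$. Conjugate this element into the subgroup $s=0$, which is then its centralizer. ∎

The three quotients are $\mathbb C\times(\mathbb C/\Delta)$, a $\mathbb C/\Delta$-bundle over $\mathbb C^\times$, and the product of an elliptic curve with $\mathbb C$.

The equivalence of two groups $\Gamma$ is explicit as well. The group $\tilde G$ acts trivially on $Z$. An element of $K_D$ acts by $\varpi\mapsto\nu\varpi$ and, when $c\equiv0$ on $\mathfrak g$, by

$$s\longmapsto\mu s+v(\varpi)-\gamma_\varpi v(0).$$

In S2 with $\mathfrak k=0$, the group $N$ acts on $Z=\mathbb C^2$ through $\mathrm{GL}_2(\mathbb C)$.

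## 6. The table of models

In each row, $\tilde X$ is the universal cover of $\Omega$ and $\tilde G$ is generated by $\mathfrak g$. The domain $\Omega$ is itself simply connected except in N5, N7 and S6. The parameters $\mathfrak s$, $\mathfrak z$ and $n\ge1$ are as in Section 4.1, and $\mathbb B$ is the unit ball. In the last column, $\mathbb C^\times$ and $\mathbb R^\times$ act by scaling fibers.

Row N12 depends only on the unordered pair $\{\mathfrak s_1,\mathfrak s_2\}$.

In S1, $\mathfrak r$ is any algebra of Table 1 and $D$ is any effective divisor of degree $k\ge1$, subject to these conventions:

- $D=k[0]$ unless $a\equiv0$ on $\mathfrak r$.
- $D=[0]$ is omitted when $\mathfrak r$ is in R1 with $\mathfrak h=0$ or with $a\not\equiv0$.
- $D$ is taken modulo rescaling of $\mathbb C$, except in R8 and R9, where distinct divisors give distinct models. For $\mathfrak r=\mathbb Cp+\mathbb Cwq$ it is taken modulo all affine maps.

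In S2, $\mathfrak k$ is either zero or a real space of diagonal matrices on which neither diagonal entry vanishes identically. It is taken modulo conjugation by $\sigma$.

**Table 2. The simply connected homogeneous surfaces with connected group.**

| | $\Omega$ | $\mathfrak g$ | $Z$ | $N$ |
|---|---|---|---|---|
| N1 | $\mathbb P^2$ | $\mathfrak{sl}_3(\mathbb C)$ or $\mathfrak{su}_3$ | $1$ | $\tilde G$ |
| N2 | $\mathbb B$ or $\mathbb P^2\setminus\overline{\mathbb B}$ | $\mathfrak{su}_{2,1}$ | $1$ | $\tilde G$ |
| N3 | $\mathbb P^2\setminus\mathbb{RP}^2$ | $\mathfrak{sl}_3(\mathbb R)$ | $1$ | $\tilde G$ |
| N4 | $\mathbb C^2$ | $(\mathfrak s\oplus\mathfrak z)\ltimes\mathbb C^2$ | $1$ | $N_{\mathrm{GL}_2(\mathbb C)}(\mathfrak s)\ltimes\mathbb C^2$ |
| N5 | $\mathbb C^2\setminus\mathbb R^2$ | $(\mathfrak{sl}_2(\mathbb R)\oplus\mathfrak z)\ltimes\mathbb R^2$, $\mathfrak z\subset\mathbb R$ | $\mathbb Z$ | lifts of $\mathrm{GL}_2(\mathbb R)\ltimes\mathbb R^2$ |
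| N6 | $\mathbb C^2\setminus0$ | $\mathfrak{sl}_2(\mathbb C)\oplus\mathfrak z$; or $\mathfrak{su}_2\oplus\mathfrak z$, $\mathfrak z\not\subset i\mathbb R$ | $\mathbb C^\times$ | $\tilde GZ$ |
| N7 | $\operatorname{Im}(z\bar w)>0$ in $\mathbb C^2$ | $\mathfrak{sl}_2(\mathbb R)\oplus\mathfrak z$, $\mathfrak z\not\subset i\mathbb R$ | $\mathbb C$ | $\tilde GZ$ |
| N8 | $\mathcal O(n)$ over $Y_{\mathfrak s}$ | $(\mathfrak s\oplus\mathfrak z)\ltimes\Sigma_n$ | $1$ | $\tilde G\,\mathbb C^\times$ |
| N9 | $\mathcal O(n)$ over $Y_{\mathfrak s}$ | $(\mathfrak s\oplus\mathfrak z)\ltimes\Sigma_n^{\mathbb R}$, $\mathfrak z\subset\mathbb R$ | $1$ | $\tilde G\,\mathbb R^\times$ |
| N10 | $w\ne z$ in $\mathbb P^1\times\mathbb P^1$ | $\{(\xi,\xi):\xi\in\mathfrak{sl}_2(\mathbb C)\}$ | $\langle\sigma\rangle$ | $\tilde G\langle\sigma\rangle$ |
| N11 | $w\ne\bar z$ in $\mathbb P^1\times\mathbb P^1$ | $\{(\xi,\bar\xi):\xi\in\mathfrak{sl}_2(\mathbb C)\}$ | $1$ | $\tilde G\langle\sigma\rangle$ |
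| N12 | $Y_{\mathfrak s_1}\times Y_{\mathfrak s_2}$ | $\mathfrak s_1\oplus\mathfrak s_2$ | $1$ | $\tilde G\langle\sigma\rangle$ if $\mathfrak s_1=\mathfrak s_2$, else $\tilde G$ |
| N13 | $Y_{\mathfrak s}\times\mathbb C$ | $\mathfrak s\oplus(\mathfrak z\ltimes\mathbb C)$ | $\mathbb C$ if $\mathfrak z=0$, else $1$ | $\tilde G\,\mathbb C^\times$ |
| N14 | $Y_{\mathfrak s}\times\mathbb H$ | $\mathfrak s\oplus\mathfrak{aff}(\mathbb R)$ | $1$ | $\tilde G$ |
| S1 | $Y\times\mathbb C$ | $\mathfrak g_D(\mathfrak r)$ | see Lemma 5.6 | $\tilde GK_D$ |
| S2 | $\mathbb C^2$ | $\mathfrak k\ltimes\mathbb C^2$ | $\mathbb C^2$ if $\mathfrak k=0$, else $1$ | $N_{\mathrm{GL}_2(\mathbb C)}(\mathfrak k)\ltimes\mathbb C^2$ |
| S3 | $\mathbb H\times\mathbb C$ | R10, R11 or R12, $r\ge2$ | $\mathbb C$ if $c\equiv0$, else $1$ | $\tilde GK$ |
| S4 | $\mathbb C^2$ | R7 | $\mathbb C$ | $\tilde GK$ |
| S5 | $\chi>0$ or $\chi<0$ in $\mathbb C^2$ | R6, $\mathfrak a\not\subset i\mathbb R$ | $1$ | $\tilde GK$ |
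| S6 | $w\ne\bar z$ in $\mathbb C^2$ | R5, $\mathfrak a=\mathbb C$ | $\mathbb Z$ | generated by $\tilde G$ and the lifts of $\sigma$ |
| S7 | $\mathbb H\times\mathbb H$ | $\mathfrak{aff}(\mathbb R)\oplus\mathfrak{aff}(\mathbb R)$ | $1$ | $\tilde G\langle\sigma\rangle$ |

The actions of complex Lie groups, connected or not, are those obtained from the entries with $\mathfrak g=i\mathfrak g$.

## References

[Do] B. Doubrov, *Three-dimensional homogeneous spaces with non-solvable transformation groups*, arXiv:1704.04393.

[Go] V. V. Gorbatsevich, *Classification of complex simply connected homogeneous spaces of dimensions not greater than 2*, Izv. Vyssh. Uchebn. Zaved. Mat. (2013), no. 3, 16–32.

[HI] A. Huckleberry and A. Isaev, *Classical symmetries of complex manifolds*, arXiv:0901.4280.

[HL] A. Huckleberry and E. L. Livorni, *A classification of homogeneous surfaces*, Canad. J. Math. 33 (1981), 1097–1110.

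[IK] A. V. Isaev and N. G. Kruzhilin, *Proper actions of Lie groups of dimension $n^2+1$ on $n$-dimensional complex manifolds*, arXiv:0711.2098.

[KCD] B. Komrakov, A. Churyumov and B. Doubrov, *Two-dimensional homogeneous spaces*, preprint, University of Oslo, 1993.

[Lie] S. Lie, *Theorie der Transformationsgruppen I*, Math. Ann. 16 (1880), 441–528.

[McK] B. McKay, *Complex homogeneous surfaces*, J. Lie Theory 25 (2015), 579–612; arXiv:1406.2487.

[Mo] G. D. Mostow, *The extensibility of local Lie groups of transformations and groups on surfaces*, Ann. of Math. 52 (1950), 606–636.

[OR] K. Oeljeklaus and W. Richthofer, *Homogeneous complex surfaces*, Math. Ann. 268 (1984), 273–292.

[Ol] P. J. Olver, *Equivalence, Invariants, and Symmetry*, Cambridge University Press, 1995.

[Ov] G. Ovando, *Invariant complex structures on solvable real Lie groups*, Manuscripta Math. 103 (2000), 19–30.

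[Pa] R. S. Palais, *A global formulation of the Lie theory of transformation groups*, Mem. Amer. Math. Soc. 22 (1957).

[Sc] E. Schneider, *Projectable Lie algebras of vector fields in 3D*, arXiv:1803.08878.

[Sn] J. E. Snow, *Invariant complex structures on four-dimensional solvable real Lie groups*, Manuscripta Math. 66 (1990), 397–412.

[Ti] J. Tits, *Espaces homogènes complexes compacts*, Comment. Math. Helv. 37 (1962), 111–120.

[Wi] J. Winkelmann, *The Classification of Three-Dimensional Homogeneous Complex Manifolds*, Lecture Notes in Math. 1602, Springer, 1995.
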